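\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\orb}{/\!\!/}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
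\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Building holomorphic vertex operator algebras with no rational form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Galois conjugation can change the isomorphism class of a holomorphic vertex operator algebra. Our examples are sums of modules on which a multiplication exists and is unique for cohomological reasons, so their conjugates can be identified without computing any structure constants. We build an example of central charge 32 with exactly seven Galois conjugates, and this central charge is the smallest possible unless the uniqueness conjecture for the moonshine module fails. We then show that every totally real abelian number field is the field of moduli of a holomorphic vertex operator algebra. Finally, using the Janko group $J_1$, we build one whose field of moduli is a non-Galois quartic field. It has no form over any cyclotomic field.
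\end{abstract}

\maketitle

\tableofcontents

\subsubsection{Introduction}

This paper concerns the numbers that are needed to write down a holomorphic vertex operator algebra. For the familiar examples, rational numbers suffice. Lattice vertex algebras were defined over the integers from the start \cite{B86}. The moonshine module has a rational form \cite{FLM88}, and even a self-dual integral form \cite{C19}. Invariant integral forms of further algebras are constructed in \cite{DG12}. For a general strongly rational algebra, the central charge and conformal weights are rational \cite{DLM00}, and the modular data are cyclotomic \cite{CG94}. The character of a holomorphic algebra has integer coefficients, and its module category is trivial, so neither can detect any irrationality. One is led to ask:

\textbf{Question:} Is every holomorphic vertex operator algebra defined over $\bQ$? If not, is it at least defined over a cyclotomic field?

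We answer both parts in the negative. We know of no earlier holomorphic vertex operator algebra that was shown to have no rational form.

The closest previous work is Johnson-Freyd's \cite{JF18}. He studies Galois conjugates of a holomorphic algebra equipped with a finite group action, and shows that the anomaly of the action transforms by the square of the Galois element. This prevents certain \emph{actions} from being rational, but the underlying algebra may still be a lattice algebra. The parallel question for fusion categories was settled by Morrison and Snyder \cite{MS12}, who found non-cyclotomic examples related to exotic subfactors. Our non-cyclotomic example is an ordinary orbifold of a lattice algebra.

Our method comes from Carnahan's obstruction theory \cite{C14}. Given modules indexed by an abelian group, with one dimensional spaces of intertwining operators, he shows that a multiplication on their sum exists when a certain cohomology class vanishes. It is then unique, because the cohomology one degree lower is zero. No intertwining operator has to be known explicitly. We use the existence statement to build our algebras, and the uniqueness statement to compute their conjugates: a semilinear automorphism of a subalgebra extends exactly when it permutes the parts. For non-abelian groups, the same two statements are available from the theory of twisted doubles \cite{D10, EG22}.

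The difficulty is to choose parts that Galois conjugation moves in a way that no automorphism can undo. We do this in two ways. The first uses a cyclotomic lattice, in the sense of \cite{BF99}, that is twisted by a totally positive unit of $\bQ(\zeta_{29})$. We glue its orbifold to a lattice of rank 4, following the pattern of H\"ohn's description of central charge 24 \cite{H17}. The second uses the fact that the lattice algebra of $D_n^+$ depends on an orientation of a quadratic space of dimension $2n$. When a finite group acts on that space, choosing an orientation amounts to choosing a square root of a discriminant. Nebe and Parker \cite{NP23} computed discriminants whose square roots are not cyclotomic. In both constructions, we recover an algebra from its fixed points by looking at modules of low weight, as Shimakura did in computing automorphism groups \cite{S04}.

Our third theorem relies on the computation in \cite{NP23}, and on Riesen's recent preprint \cite{R26}, which proves strong rationality of orbifolds by arbitrary finite groups. The first two theorems need only solvable orbifolds. We compute fields of moduli exactly, and these are lower bounds for fields of definition. We do not decide whether our examples have forms over their fields of moduli. It would also be interesting to know whether every totally real number field can occur.

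\subsubsection{Main results}

The field of moduli $M(V)$ of a vertex operator algebra $V$ is the fixed field of the automorphisms $\sigma$ of $\bC$ for which the conjugate $V^\sigma$ is isomorphic to $V$. Any field over which $V$ is defined contains $M(V)$. Our first result gives a small explicit example.

\begin{thmm}[\ref{thm:32}]
There is a holomorphic vertex operator algebra of central charge 32 whose field of moduli is the subfield of degree 7 in $\bQ(\zeta_{29})$. It has exactly seven Galois conjugates up to isomorphism, and it has no rational form.
\end{thmm}

By Proposition \ref{prop:minimal}, an example with nontrivial field of moduli and smaller central charge would contradict the uniqueness conjecture for the moonshine module. Our second result shows that no single number field suffices for all holomorphic algebras.

\begin{thmm}[\ref{thm:abelian}]
Every totally real abelian number field is the field of moduli of a holomorphic vertex operator algebra.
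\end{thmm}

Our third result shows that the maximal abelian extension of $\bQ$ does not suffice either.

\begin{thmm}[\ref{thm:janko}]
There is a holomorphic vertex operator algebra $V$ with $V_1 = 0$ and
\[ M(V) = \bQ\left(\sqrt{\tfrac{31+5\sqrt{5}}{2}}\,\right). \]
This field is not Galois over $\bQ$, so $V$ has no form over any cyclotomic field.
\end{thmm}

\section{Notation and definitions}

Vertex operator algebras are taken over $\bC$. We call one \emph{strongly rational} if it is simple, of CFT type, self-contragredient, rational and $C_2$-cofinite. Such an algebra is finitely generated, and its central charge and conformal weights are rational numbers. We call it \emph{holomorphic} if in addition it is its own unique irreducible module. An \emph{extension} of $W$ is a vertex operator algebra containing $W$, with the same conformal vector. Isomorphisms of extensions are required to be the identity on $W$.

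\subsection{Galois conjugation}

\begin{defn}
Let $V$ be a vertex operator algebra with rational central charge, and let $\sigma \in \Aut(\bC)$. A \emph{$\sigma$-automorphism} of $V$ is an additive bijection $f: V \to V$ that fixes the vacuum and the conformal vector, and satisfies
\[ f(av) = \sigma(a)f(v), \qquad f(u_n v) = f(u)_n f(v) \]
for all $a \in \bC$, $u,v \in V$ and $n \in \bZ$. The \emph{conjugate} $V^\sigma$ is the base change $\bC \otimes_\sigma V$. Thus $V^\sigma \cong V$ if and only if $V$ has a $\sigma$-automorphism. We write $S(V) \subset \Aut(\bC)$ for the group of all such $\sigma$, and we call its fixed field $M(V)$ the \emph{field of moduli}.
\end{defn}

Base change preserves graded dimensions, strong rationality and holomorphicity. If $S(V) = \Aut(\bC/F)$ for a number field $F$, then $M(V) = F$, and $V$ has exactly $[F:\bQ]$ conjugates up to isomorphism.

\begin{defn}
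For a subfield $F \subset \bC$, an \emph{$F$-form} of $V$ is an $F$-subspace $V_F$ that contains the vacuum and the conformal vector, is closed under all products, and satisfies $\bC \otimes_F V_F = V$.
\end{defn}

\begin{lem} \label{lem:form}
If $V$ has an $F$-form, then $M(V) \subset F$.
\end{lem}
\begin{proof}
For $\sigma \in \Aut(\bC/F)$, the map $\sigma \otimes 1$ is a $\sigma$-automorphism. The fixed field of $\Aut(\bC/F)$ is $F$.
\end{proof}

\begin{defn}
Let $f$ be a $\sigma$-automorphism of a strongly rational algebra $W$. For a $W$-module $N$, we let $f_*N$ be the space $\bC \otimes_\sigma N$, on which $w \in W$ acts as $1 \otimes f^{-1}(w)$. For an extension $V$ of $W$, we let $f_*V$ be the algebra $V^\sigma$, viewed as an extension through the linear map $w \mapsto 1 \otimes f^{-1}(w)$.
\end{defn}

The operation $f_*$ preserves irreducibility, graded dimensions and fusion rules.

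\begin{lem} \label{lem:extend}
The map $f$ extends to a $\sigma$-automorphism $\tilde f$ of $V$ if and only if $f_*V \cong V$ as extensions. In that case, $\tilde f(N) \cong f_*N$ for every $W$-submodule $N \subset V$.
\end{lem}
\begin{proof}
The formula $\tilde f(v) = \iota(1 \otimes v)$ gives a bijection between extensions $\tilde f$ of $f$ and isomorphisms of extensions $\iota: f_*V \to V$. Such an $\iota$ restricts to an isomorphism $f_*N \to \tilde f(N)$.
\end{proof}

\begin{lem} \label{lem:weights}
Let $V$ be strongly rational. Let $\fh \subset V_1$ be an abelian subalgebra on which the form $(h,h')\unit = h_1h'$ is nondegenerate. Suppose that $\fh$ acts semisimply on $V$, and that its weights form a lattice $\Lambda$ with rational inner products and $\fh = \Lambda \otimes \bC$. For $\lambda \in \Lambda$, put
\[ \Omega_\lambda = \{ v \in V \mid h_n v = \delta_{n,0}(h,\lambda)v \text{ for all } h \in \fh,\ n \geq 0 \}. \]
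If a $\sigma$-automorphism $f$ preserves $\fh$, then it acts on $\fh$ as $\gamma \otimes \sigma$ for an isometry $\gamma$ of $\Lambda$, and $f(\Omega_\lambda) = \Omega_{\gamma\lambda}$.
\end{lem}
\begin{proof}
We have $(fh,fh') = \sigma((h,h'))$. Applying $f$ to the equation $h_0v = (h,\lambda)v$ therefore gives $(fh)_0 fv = (fh,f\lambda)fv$. Hence $f$ permutes $\Lambda$, and carries $\Omega_\lambda$ to $\Omega_{f\lambda}$. Its restriction to $\Lambda$ is additive, and preserves inner products because they are rational.
\end{proof}

\subsection{Simple current extensions}

We need the following case of the results in Sections 2.2, 2.3 and 3.2 of \cite{C14}.

\begin{thm}[Carnahan] \label{thm:parts}
Let $W$ be strongly rational, and let $A$ be a finite group of isomorphism classes of simple currents $W_a$ with integral weights.
\begin{enumerate}
\item If $|A|$ is odd, then $\bigoplus_{a \in A} W_a$ has the structure of a simple, rational, $C_2$-cofinite extension of $W$.
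\item For any $A$, any two simple extensions of $W$ with underlying module $\bigoplus_{a \in A} W_a$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:permute}
Let $V = \bigoplus_{a \in A} W_a$ be a simple extension as above. A $\sigma$-automorphism $f$ of $W$ extends to $V$ if and only if $f_*$ preserves the set $A$.
\end{cor}
\begin{proof}
The extension $f_*V$ is simple, with underlying module $\bigoplus f_*W_a$. Apply Theorem \ref{thm:parts}(2) and Lemma \ref{lem:extend}.
\end{proof}

Suppose that every irreducible $W$-module is a simple current, and that those other than $W$ have positive lowest weight. Then these modules form a finite abelian group $D$, and the conformal weight modulo $\bZ$ is a nondegenerate quadratic form $q$ on $D$. The extension by an isotropic subgroup $A$ of odd order is strongly rational, and its irreducible modules are indexed by $A^\perp/A$; see Section 3 of \cite{vEMS}.

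\subsection{Holomorphic orbifolds}

Let $U$ be holomorphic, and let $G$ be a finite group of automorphisms. Each $g \in G$ has a unique irreducible twisted module $U(g)$ \cite{DLM00}. We assume that $U(g)$ has positive lowest weight for all $g \neq 1$. We collect the known results that we use.

\begin{thm} \label{thm:orbifold}
In this setting, the following hold.
\begin{enumerate}
\item The algebra $U^G$ is strongly rational. This is proved in \cite{CM16} for solvable $G$, and in \cite{R26} in general.
\item Every irreducible representation of $G$ occurs in $U$. The map $H \mapsto U^H$ is a bijection from subgroups of $G$ to subalgebras of $U$ containing $U^G$ \cite{DM97, HMT99}.
\item Every irreducible $U^G$-module occurs in $U(g)$ for $g$ in exactly one conjugacy class \cite{DRX17}. We call it \emph{untwisted} if $g = 1$, and \emph{twisted} otherwise.
\item The associativity of fusion of twisted modules defines a class $\alpha(U,G) \in H^3(G,\bC^\times)$. The category of $U^G$-modules is the Drinfeld center of $G$-graded vector spaces with this associator. The untwisted modules span $\Rep(G)$, and $U$ corresponds to the algebra of functions on $G$. For the diagonal action, $\alpha(U^{\otimes k},G) = \alpha(U,G)^k$ \cite{K02, M21, DNR21}.
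\item Simple extensions of $U^G$ of CFT type correspond to simple commutative algebras in this category, and holomorphic extensions correspond to Lagrangian algebras \cite{HKL15}. If $\alpha(U,G) = 1$, the latter are classified by conjugacy classes of pairs $(H,\psi)$ with $H \subset G$ and $\psi \in H^2(H,\bC^\times)$. The untwisted part of the extension attached to $(H,\psi)$ is $U^H$ \cite{D10, EG22}.
\end{enumerate}
\end{thm}

\begin{cor} \label{cor:orbifold}
\leavevmode
\begin{enumerate}
\item A simple extension of $U^G$ with only untwisted summands is isomorphic to $U^H$ for some $H \subset G$. The automorphisms of $U$ that fix $U^G$ pointwise are the elements of $G$.
\item If $\alpha(U,G) = 1$ and $H^2(G,\bC^\times) = 0$, then up to isomorphism there is exactly one holomorphic extension of $U^G$ whose untwisted part is $U^G$. We denote it by $U \orb G$.
\end{enumerate}
\end{cor}
\begin{proof}
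A simple commutative algebra in $\Rep(G)$ is the algebra of functions on some $G/H$, and the automorphism group of the $G$-set $G$ is $G$. This gives the first claim. The second is the case $H = G$ of Theorem \ref{thm:orbifold}(5).
\end{proof}

The second statement is the non-abelian counterpart of Theorem \ref{thm:parts}. The class $\alpha$ obstructs existence, and $H^2$ measures the failure of uniqueness.

\section{An example in central charge 32}

Throughout this section, $\zeta = e^{2\pi i/29}$ and $\cO = \bZ[\zeta]$. We write $\sigma_b$ for the automorphism $\zeta \mapsto \zeta^b$ of $\bQ(\zeta)$. The group $(\bZ/29)^\times$ is cyclic of order 28, generated by 2. Its elements of order prime to 7 form the subgroup $B = \{\pm 1, \pm 12\}$. We let $F_7 \subset \bQ(\zeta)$ be the fixed field of $B$.

\subsection{A unit and a lattice}

It is classical that $\bQ(\zeta)$ contains totally positive units that are not squares. We need a specific one.

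\begin{lem} \label{lem:unit}
Let $R = \{2,3,5,7,8,9,11,13\}$ and $u = \prod_{r \in R} (\zeta^r + \zeta^{-r})$. Then $u$ is a totally positive unit of $F_7$ that is not a square in $\bQ(\zeta)$.
\end{lem}
\begin{proof}
Each factor is a real unit. Up to sign, multiplication by 12 exchanges $2$ with $5$, $3$ with $7$, $8$ with $9$, and $11$ with $13$. Hence $u \in F_7$.

The number $\zeta^m + \zeta^{-m}$ is negative exactly when $m$ is congruent to one of $8, \ldots, 21$. The cosets of $B$ are represented by $b = 1,2,4,8,16,3,6$. For these $b$, the number of $r \in R$ with $br$ in that range is $4,4,4,4,2,4,6$, respectively. So $u$ is totally positive.

Consider the homomorphism $\cO \to \bF_{59}$ that sends $\zeta$ to the square 4. Up to a nonzero square, it sends $u$ to
\[ \prod_{r \in R} (16^r + 1) = 21 \cdot 26 \cdot 29 \cdot 30 \cdot 52 \cdot 50 \cdot 37 \cdot 13 = 42 = -28^2. \]
Since $59 \equiv 3 \pmod 4$, this is not a square.
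\end{proof}

\begin{defn}
Let $L$ be the ideal $(1-\zeta)\cO$ with the bilinear form $(x,y) = \frac{1}{29}\Tr_{\bQ(\zeta)/\bQ}(u x \bar{y})$. Let $g$ be the isometry of $L$ given by multiplication by $\zeta$.
\end{defn}

\begin{lem} \label{lem:lattice}
\leavevmode
\begin{enumerate}
\item $L$ is even and positive definite of rank 28, with $L^*/L \cong \bZ/29$. The isometry $g$ acts trivially on $L^*/L$ and has no nonzero fixed vectors.
\item There is an isometry $\beta$ of $L$ with $\beta g \beta^{-1} = g^b$ if and only if $b \in B$. For $b \in B$, we may choose $\beta$ to act trivially on $L^*/L$.
\item $L$ has no vectors of norm 2.
\end{enumerate}
\end{lem}
\begin{proof}
The form is positive definite because $u$ is totally positive. The different of $\cO$ is $(1-\zeta)^{27}$ and $(29) = (1-\zeta)^{28}$, so $L^* = \cO$. For $x \in L$, the integer $29(x,x)$ is twice a trace from the real subfield, so $(x,x)$ is even. The rest of the first claim is clear.

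If $b \in B$, then $\sigma_b$ fixes $u$. It is therefore an isometry that conjugates $g$ to $g^b$, and it acts trivially on $\cO/(1-\zeta)$. Conversely, suppose $\beta g \beta^{-1} = g^b$. Then $\beta\sigma_b^{-1}$ is $\cO$-linear, so $\beta(x) = \epsilon\sigma_b(x)$ for a unit $\epsilon$. Since $\beta$ is an isometry, $u\epsilon\bar\epsilon = \sigma_b(u)$. Now $\bar\epsilon/\epsilon$ is a power of $\zeta$ (\cite{W97}, Proposition 1.5), so $\sigma_b(u)/u$ is a square in $\bQ(\zeta)$. The elements $b$ with this last property form a subgroup containing $B$. If it were larger than $B$, it would be all of $(\bZ/29)^\times$. Then modulo squares we would have $u \equiv u^7 \equiv N_{F_7/\bQ}(u) = 1$, contrary to Lemma \ref{lem:unit}.

Finally, suppose that $L$ has a vector of norm 2. Since $L \otimes \bQ$ is irreducible under $g$, the orbit of this vector spans a root lattice of rank 28. That lattice has fewer than 29 components, so $g$ preserves each of them, and there is only one. It has an isometry of order 29, so it is $A_{28}$. Comparing determinants gives $L = A_{28}$. Then $g$ is a 29-cycle in the Weyl group, and is conjugate to all of its nontrivial powers. This contradicts the second claim.
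\end{proof}

\subsection{The parts}

Since $L$ has no roots, $(V_L)_1 = L \otimes \bC$. Every isometry of $L$ lifts to an automorphism of $V_L$, and the lift is unique up to the torus $T = \Hom(L,\bC^\times)$ \cite{DN99}. For $a$ prime to 29, the map $1 - g^a$ is surjective on $T$, so all lifts of $g^a$ are conjugate under $T$. We fix a lift $\hat g$ of $g$, which has order 29, and we set
\[ W = V_L^{\hat g}, \qquad W^{(j)} = \{ v \in V_L \mid \hat g v = \zeta^j v \} \quad (j \in \bZ/29). \]
The algebra $W$ is strongly rational \cite{CM16}, with central charge 28 and no vectors of weight one.

Because $g$ acts trivially on $L^*/L$, Lam's theorem \cite{L20} shows that all irreducible $W$-modules are simple currents. They form a quadratic group $(D,q)$ of order $29^3$, and we write $W_d$ for the module with class $d$. The modules $W^{(j)}$ form an isotropic subgroup $\ell$ of order 29. The subgroup $\ell^\perp$ consists of the eigenspaces of $\hat g$ on the modules $V_{L+\lambda}$ with $\lambda \in L^*/L$, and $\ell^\perp/\ell = L^*/L$. The remaining modules lie in $\hat g^i$-twisted $V_L$-modules with $i \neq 0$. By the standard formula \cite{BK04}, their weights lie in $\rho + \frac{1}{29}\bZ_{\geq 0}$, where
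\[ \rho = \frac{1}{4}\sum_{j=1}^{28} \frac{j}{29}\left(1 - \frac{j}{29}\right) = \frac{35}{29}. \]

\begin{lem} \label{lem:D}
\leavevmode
\begin{enumerate}
\item The nonzero elements of $\ell$ are exactly the irreducible $W$-modules that contain a nonzero vector of weight one.
\item $D$ is a three dimensional quadratic space over $\bF_{29}$, and $\sum_{d \in D} e^{2\pi i q(d)} = -29^{3/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
For $j \neq 0$, the module $W^{(j)}$ contains an eigenvector of $g$ in $L \otimes \bC$. The modules in $\ell^\perp \setminus \ell$ have non-integral weights, since a nondegenerate form on $\bZ/29$ is anisotropic. The modules outside $\ell^\perp$ have weights at least $\rho > 1$. This proves the first claim.

All weights lie in $\frac{1}{29}\bZ$, so $29q = 0$, and nondegeneracy implies that $D$ has exponent 29. Its Gauss sum is $|\ell|$ times that of $L^*/L$. By Milgram's formula, the latter is $\sqrt{29}\,e^{2\pi i \cdot 28/8} = -\sqrt{29}$.
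\end{proof}

\begin{lem} \label{lem:K}
There is an even positive definite lattice $K$ of rank 4, together with an isomorphism $\phi: D \to K^*/K$ that carries $q$ to the negative of the discriminant form.
\end{lem}
\begin{proof}
Let $K_0$ be the even lattice with Gram matrix
\[ \begin{pmatrix} 2&1&0&0 \\ 1&2&1&0 \\ 0&1&2&1 \\ 0&0&1&8 \end{pmatrix}, \]
whose leading minors are $2,3,4,29$. Put $K = \sqrt{29}\,K_0^*$. For $x \in K_0^*$ we have $29x \in K_0$, so $29(x,x)$ is an integer and $29^2(x,x)$ is even. Hence $K$ is even. Its discriminant group is $K_0/29K_0^* \cong \bF_{29}^3$. By Milgram's formula, both the discriminant form and its negative have Gauss sum $-29^{3/2}$. A nondegenerate quadratic space over $\bF_{29}$ is determined by its dimension and its Gauss sum, so $\phi$ exists by Lemma \ref{lem:D}.
\end{proof}

\begin{prop} \label{prop:V}
The sum
\[ V = \bigoplus_{d \in D} W_d \otimes V_{K + \phi(d)} \]
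has the structure of a holomorphic extension of $W \otimes V_K$, with central charge 32. The space $\fh = K \otimes \bC$ is a Cartan subalgebra of $V_1$.
\end{prop}
\begin{proof}
The summands form a group of simple currents with integral weights. This group has odd order, and it is its own orthogonal complement in $D \oplus K^*/K$. Theorem \ref{thm:parts} gives the extension, and the remarks after Corollary \ref{cor:permute} show that it is holomorphic.

The abelian algebra $\fh$ acts semisimply on $V$. Its zero weight space is the tensor product of $W$ with the Heisenberg algebra of $\fh$. Since $W$ has no vectors of weight one, $\fh$ is its own centralizer in $V_1$, and hence a Cartan subalgebra.
\end{proof}

\subsection{The field of moduli}

\begin{thm} \label{thm:32}
The algebra $V$ of Proposition \ref{prop:V} satisfies $S(V) = \Aut(\bC/F_7)$. In particular, $M(V) = F_7$, there are exactly seven Galois conjugates of $V$ up to isomorphism, and $V$ has no rational form.
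\end{thm}
\begin{proof}
Let $\sigma \in \Aut(\bC)$, with $\sigma(\zeta) = \zeta^a$. We must show that $\sigma \in S(V)$ if and only if $a \in B$.

Suppose that $f$ is a $\sigma$-automorphism of $V$. Then $f(\fh)$ is a Cartan subalgebra of $V_1$. Cartan subalgebras are conjugate under products of the automorphisms $\exp(x_0)$ with $x \in V_1$, so we may assume $f(\fh) = \fh$. We apply Lemma \ref{lem:weights} with $\Lambda = K^*$, and obtain an isometry $\gamma$ of $K^*$. We have $\Omega_0 = W$, and $\Omega_\lambda \cong W_d$ when $\lambda \in K + \phi(d)$. Thus $f$ restricts to a $\sigma$-automorphism of $W$, and $f_*$ acts on $D$ as $\phi^{-1}\gamma\phi$. An element of finite order in $GL_4(\bZ)$ has order prime to 7, so the action of $f_*$ on $D$ has order prime to 7.

By Lemma \ref{lem:D}(1), $f_*$ preserves $\ell$. It acts there as multiplication by some $t \in (\bZ/29)^\times$ of order prime to 7, so $t \in B$. By Corollary \ref{cor:permute}, $f|_W$ extends to a $\sigma$-automorphism $\tilde f$ of $V_L$, and $\tilde f(W^{(j)}) = W^{(tj)}$. By Lemma \ref{lem:weights}, $\tilde f$ acts on $(V_L)_1 = L \otimes \bC$ as $\beta \otimes \sigma$ for an isometry $\beta$ of $L$. If $v \in L \otimes \bC$ satisfies $gv = \zeta^j v$, then $v' = \tilde f(v)$ satisfies
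\[ \beta g \beta^{-1} v' = \zeta^{aj} v', \qquad g v' = \zeta^{tj} v'. \]
These vectors $v'$ span $L \otimes \bC$, so $\beta g \beta^{-1} = g^{a/t}$. Lemma \ref{lem:lattice}(2) gives $a/t \in B$, and hence $a \in B$.

Conversely, suppose $a \in B$. Choose an isometry $\beta$ of $L$ that conjugates $g$ to $g^a$ and acts trivially on $L^*/L$. Composing the action of $\sigma$ on the standard rational form of $V_L$ with a lift of $\beta$, we get a $\sigma$-automorphism $f$ of $V_L$ that induces $\beta$ on $L$. Then $f \hat g f^{-1}$ is a lift of $g^a$. After composing $f$ with an element of $T$, we may assume $f \hat g f^{-1} = \hat g^a$. It follows that $f$ preserves each $W^{(j)}$. So $f_*$ is an isometry of $D$ that is trivial on $\ell$ and on $\ell^\perp/\ell$. The isometries with these two properties are the Eichler transformations along $\ell$, and they form a group $\mathcal{U}$ of order 29.

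We claim that $\mathcal{U}$ is induced by linear automorphisms of $W$. Choose $h \in L \otimes \bQ$ with $(1-g)h \in L^* \setminus L$, and put $\psi = \exp(2\pi i h_0)$. On $V_{L+\lambda}$, the commutator of $\psi$ and $\hat g$ is the scalar $e^{2\pi i((1-g)h,\lambda)}$. This is trivial for $\lambda \in L$ and nontrivial otherwise. Thus $\psi$ preserves each $W^{(j)}$ and each $V_{L+\lambda}$, but it moves the eigenspaces of $\hat g$ on $V_{L+\lambda}$ when $\lambda \notin L$. So $\psi_*$ generates $\mathcal{U}$.

After composing $f$ with a power of $\psi$, we may assume that $f_*$ is trivial on $D$. The standard rational form of $V_K$ gives a $\sigma$-automorphism $f'$ that fixes the class of each $V_{K+\lambda}$. By Corollary \ref{cor:permute}, $f|_W \otimes f'$ extends to $V$. This proves $S(V) = \Aut(\bC/F_7)$, and the last assertion follows from Lemma \ref{lem:form}.
\end{proof}

\begin{prop} \label{prop:minimal}
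Let $V'$ be holomorphic with central charge less than 32. Then $M(V') = \bQ$, unless $V'$ has central charge 24, has $V'_1 = 0$, and is not isomorphic to the moonshine module.
\end{prop}
\begin{proof}
The central charge is a multiple of 8. If it is less than 24, then $V'$ is a lattice algebra \cite{DM04}. Lattice algebras and the moonshine module have rational forms. If the central charge is 24 and $V'_1 \neq 0$, then $V'$ is determined up to isomorphism by the reductive Lie algebra $V'_1$; see \cite{LS19, MoS24}. A complex reductive Lie algebra is isomorphic to all of its Galois conjugates, so the same holds for $V'$.
\end{proof}

\section{Fields of moduli from finite groups}

The example above is rigid enough for our purposes because its twisted sectors have large weight. We now arrange this in general by passing to tensor powers, which also removes the obstruction to existence. The result is a way to transfer the field of moduli of a finite subgroup of a spin group to a holomorphic algebra.

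\subsection{Orientations}

Let $X$ be a complex vector space of dimension $2n$ with a nondegenerate symmetric bilinear form, where $8 \mid n$ and $n \geq 16$. An \emph{orientation} is one of the two vectors $e \in \bigwedge^{2n} X$ of norm 1. Viewed in the Clifford algebra, $e$ satisfies $e^2 = 1$, and its eigenspaces on the spinor module are the two half-spin representations.

Let $E^0$ be the even part of the free fermion algebra on $X$. It is isomorphic to $V_{D_n}$, and it is generated by its weight one space $\fso(X)$. It has two spinor modules of lowest weight $n/8$, whose lowest weight spaces are the half-spin representations.

\begin{defn}
Given an orientation $e$, let $E^+$ be the spinor module on whose lowest weight space $e$ acts as $+1$. We let $E = E(X,e)$ be the simple current extension $E^0 \oplus E^+$.
\end{defn}

The algebra $E$ is the holomorphic lattice algebra of $D_n^+$, and $E_1 = \fso(X)$. The group $\Spin(X)$ acts on $E$, and the kernel of this action maps into $\{\pm 1\} \subset SO(X)$. An element of finite order lies in a maximal torus, so its twisted module has the form $V_{D_n^+ + h}$. This has positive lowest weight unless the element acts trivially. Thus Theorem \ref{thm:orbifold} applies to finite groups in the image of $\Spin(X)$, and to their diagonal actions on tensor powers of $E$.

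A \emph{$\sigma$-isometry} of $X$ is a $\sigma$-semilinear bijection $\varphi$ with $(\varphi x,\varphi y) = \sigma((x,y))$. It induces $\sigma$-semilinear automorphisms of $E^0$ and of the Clifford algebra, and it sends $e$ to $\pm e$. We write ${}^\varphi s$ for the image of $s \in \Spin(X)$.

\begin{lem} \label{lem:orientation}
The $\sigma$-automorphism of $E^0$ induced by a $\sigma$-isometry $\varphi$ extends to $E$ if and only if $\varphi(e) = e$. Every $\sigma$-automorphism $f$ of $E$ is such an extension, and it satisfies $f s f^{-1} = {}^\varphi s$ on $E$ for all $s \in \Spin(X)$.
\end{lem}
\begin{proof}
The operation $\varphi_*$ fixes the class of $E^+$ if $\varphi(e) = e$, and exchanges the spinor modules otherwise. So the first claim follows from Corollary \ref{cor:permute}.

A $\sigma$-automorphism $f$ of $E$ restricts to a $\sigma$-semilinear automorphism of $\fso(X)$. There is a $\sigma$-isometry of $X$ that fixes an orthonormal basis, and every linear automorphism of $\fso(X)$ is induced by $O(X)$, since $n > 4$. Hence $f$ agrees on $\fso(X)$, and therefore on $E^0$, with the map induced by some $\sigma$-isometry $\varphi$. The last formula holds for $s = \exp(x)$ with $x \in \fso(X)$ nilpotent, because $\exp(x_0)$ is a polynomial in $x_0$ with rational coefficients on each weight space. These elements generate $\Spin(X)$.
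\end{proof}

\subsection{Transfer to a holomorphic algebra}

\begin{thm} \label{thm:transfer}
Let $G \subset \Aut(E)$ be a nontrivial finite group in the image of $\Spin(X)$, with $H^2(G,\bC^\times) = 0$. For every sufficiently large multiple $k$ of $|G|$, the holomorphic algebra $V = E^{\otimes k} \orb G$ exists and satisfies $V_1 = (\fso(X)^G)^{\oplus k}$. Moreover, $\sigma \in S(V)$ if and only if $E$ has a $\sigma$-automorphism that normalizes $G$.
\end{thm}
\begin{proof}
Let $\rho_0 > 0$ be the least weight occurring in any $E(g)$ with $1 \neq g \in G$. Choose an integer $N \geq 1$ such that $E^G$ and $(E \otimes E)^G$ are generated by vectors of weight at most $N$, and every irreducible representation of $G$ occurs in $E_{\leq N}$. Let $k \geq 2$ be a multiple of $|G|$ with $k\rho_0 > N$, and put $U = E^{\otimes k}$. We write $E^{(i)}$ for the $i$-th factor.

Since $|G|$ annihilates $H^3(G,\bC^\times)$, we have $\alpha(U,G) = \alpha(E,G)^k = 1$. So $V$ exists by Corollary \ref{cor:orbifold}(2). For $g \neq 1$, all weights of $U(g) = E(g)^{\otimes k}$ exceed $N$. This has two consequences:
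\begin{enumerate}
\item[(a)] $V_{\leq N} = (U^G)_{\leq N}$. In particular, $V_1$ is as stated.
\item[(b)] An irreducible $U^G$-module is untwisted if and only if its lowest weight is at most $N$. Hence $f_*$ preserves the untwisted modules, for any $\sigma$-automorphism $f$ of $U^G$.
\end{enumerate}

We first show that $V_{\leq N}$ generates $U^G$. The subalgebra that it generates lies in $U^G$ and contains $(E^G)^{\otimes k} = U^{G^k}$. By Theorem \ref{thm:orbifold}(2), it equals $U^H$ for a subgroup $H \subset G^k$ containing the diagonal. It also contains $(E^{(i)} \otimes E^{(j)})^G$ for all $i \neq j$. An element $(g_1,\ldots,g_k) \in H$ fixes this algebra pointwise, so $g_i = g_j$ by Corollary \ref{cor:orbifold}(1). Thus $H$ is the diagonal.

Now suppose that $V$ has a $\sigma$-automorphism. It preserves $V_{\leq N}$, so it restricts to a $\sigma$-automorphism $f$ of $U^G$. By (b), $f_*U$ is a simple extension of $U^G$ with only untwisted summands. By Corollary \ref{cor:orbifold}(1) it is isomorphic to some $U^{H'}$, and comparing graded dimensions gives $H' = 1$. By Lemma \ref{lem:extend}, $f$ extends to a $\sigma$-automorphism $\tilde f$ of $U$. This normalizes $G$, because $G$ is the pointwise stabilizer of $U^G$.

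The map $\tilde f$ permutes the $k$ simple ideals of $U_1 = \fso(X)^{\oplus k}$. The factor $E^{(i)}$ is the commutant of the ideals other than the $i$-th, since $\fso(X)$ generates a subalgebra of $E$ containing the conformal vector. So $\tilde f$ carries $E^{(1)}$ onto some $E^{(j)}$. Identifying both with $E$, we obtain a $\sigma$-automorphism of $E$ that normalizes $G$.

Conversely, the $k$-th tensor power of a $\sigma$-automorphism of $E$ normalizing $G$ restricts to a $\sigma$-automorphism $f$ of $U^G$. By (b), $f_*V$ is a holomorphic extension of $U^G$ whose untwisted part is $U^G$. It is isomorphic to $V$ by the uniqueness in Corollary \ref{cor:orbifold}(2). So $f$ extends to $V$ by Lemma \ref{lem:extend}.
\end{proof}

In our applications, $G$ is a subgroup of $\Spin(X)$ that maps injectively to $SO(X)/\{\pm 1\}$, and hence to $\Aut(E)$. If a $\sigma$-automorphism of $E$ normalizes $G$, then Lemma \ref{lem:orientation} gives a $\sigma$-isometry $\varphi$ such that
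\begin{equation} \label{eq:normalize}
\varphi(e) = e, \qquad \varphi g \varphi^{-1} = \epsilon(g)\,\theta(g) \quad \text{on } X \text{ for all } g \in G,
\end{equation}
for some automorphism $\theta$ of $G$ and some homomorphism $\epsilon: G \to \{\pm 1\}$.

\subsection{Real abelian fields}

\begin{thm} \label{thm:abelian}
For every totally real abelian number field $F$, there is a holomorphic vertex operator algebra $V$ with $S(V) = \Aut(\bC/F)$. In particular, $M(V) = F$.
\end{thm}
\begin{proof}
By the Kronecker--Weber theorem, there is an integer $m \geq 3$ such that $F$ is the fixed field in $\bQ(\zeta_m)$ of a subgroup $H \subset (\bZ/m)^\times$ containing $-1$. Choose a prime $p \equiv 1 \pmod m$, and let $G = \bZ/p \rtimes \bZ/m$, with faithful action. This group is solvable. Its Sylow subgroups are cyclic, so $H^2(G,\bC^\times) = 0$. Every automorphism of $G$ acts trivially on the quotient $\bZ/m$, because that quotient embeds by conjugation into the abelian group $\Aut(\bZ/p)$.

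Let $\chi$ be a faithful character of $\bZ/m$, viewed as a character of $G$, and put
\[ Y = \bC[G] \oplus \bigoplus_{b \in H} \chi^b \oplus \bC^{|H|+1}, \]
where the last summand is trivial. This representation is faithful and self-dual. Its character is invariant under $\Aut(G)$, and all Galois conjugates of its character values are positive. By independence of characters, $\sigma$ fixes the character of $Y$ if and only if $\sigma$ fixes $F$.

Put $P = Y^{\oplus 8}$, and let $X = P \oplus P^*$ with the hyperbolic form. Since $\det Y$ has order at most 2, we have $G \subset SL(P)$. The inclusion $SL(P) \subset SO(X)$ lifts to $\Spin(X)$. The lift is unique even as a homomorphism of abstract groups, because $SL(P)$ is perfect. No element of $G$ acts on $X$ as $-1$, since traces are positive. Fix an orientation $e$, and let $V$ be given by Theorem \ref{thm:transfer}.

Suppose $\sigma \in S(V)$. Taking traces in \eqref{eq:normalize} gives $\sigma(\tr_X g) = \epsilon(g)\tr_X \theta(g) = \epsilon(g)\tr_X g$. Positivity forces $\epsilon = 1$. So $\sigma$ fixes the character of $X \cong Y^{\oplus 16}$, and hence fixes $F$.

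Conversely, suppose that $\sigma$ fixes $F$. Then $P$ is isomorphic to its $\sigma$-conjugate, so it has a $\sigma$-semilinear bijection commuting with $G$. This induces a $\sigma$-isometry $\varphi$ of $X$. For any basis $p_1,\ldots,p_n$ of $P$ with dual basis $p_1^*,\ldots,p_n^*$, the vector $p_1 \wedge p_1^* \wedge \cdots \wedge p_n \wedge p_n^*$ has norm $(-1)^n = 1$, and it does not depend on the basis. Hence $\varphi(e) = e$. By uniqueness of the lift of $SL(P)$, we have ${}^\varphi g = g$ in $\Spin(X)$ for all $g \in G$. Lemma \ref{lem:orientation} gives a $\sigma$-automorphism of $E$ commuting with $G$, so $\sigma \in S(V)$.
\end{proof}

\begin{rem}
The restriction to totally real fields is forced if all holomorphic algebras are unitary. Indeed, a unitary structure includes an antilinear automorphism. If every $V^\sigma$ has one, then $S(V)$ contains every conjugate of complex conjugation, so $M(V)$ is totally real.
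\end{rem}

\subsection{A non-abelian field}

In the previous proof the orientation was preserved automatically. We now choose a representation for which it carries arithmetic information.

Suppose that an absolutely irreducible representation of even dimension is defined over a number field $F$ and has an invariant symmetric form. The form is unique up to a scalar, so its determinant is well defined in $F^\times/F^{\times 2}$. When the dimension is divisible by 4, this class is the \emph{orthogonal discriminant} of \cite{NP23}. We use the following facts about the first Janko group.

\begin{prop} \label{prop:J1}
The simple group $J_1$ has trivial Schur multiplier and no outer automorphisms \cite{ATLAS}. It has an irreducible representation $X_{56}$ of dimension 56 with character field $\bQ(\sqrt 5)$, and two inequivalent irreducible representations $X_{76}$, $X'_{76}$ of dimension 76 with rational characters. All three are orthogonal, and are defined over their character fields \cite{ATLAS, F83}. For a suitable choice of $X_{56}$ between its two Galois conjugates, their orthogonal discriminants are
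\[ \delta = \frac{31 + 5\sqrt 5}{2}, \qquad 77, \qquad 77, \]
respectively \cite{NP23}.
\end{prop}

\begin{thm} \label{thm:janko}
There is a holomorphic vertex operator algebra $V$ with $V_1 = 0$ and $S(V) = \Aut(\bC/\bQ(\sqrt\delta))$. Its field of moduli $\bQ(\sqrt\delta)$ has degree 4 and is not Galois over $\bQ$. In particular, $V$ has no form over any abelian extension of $\bQ$.
\end{thm}
\begin{proof}
Let $G = J_1$, and let $X$ be the orthogonal sum $X_{56} \oplus X_{76} \oplus X'_{76}$. Its dimension is $2n$ with $n = 104$. Since $G$ is perfect with trivial Schur multiplier, it lies in $SO(X)$ and has a unique lift to $\Spin(X)$. Since $G$ is simple, it maps injectively to $SO(X)/\{\pm 1\}$.

Fix an orientation $e$, and let $V$ be given by Theorem \ref{thm:transfer}. The three summands of $X$ are inequivalent, irreducible and orthogonal. So $\fso(X)^G = 0$, and $V_1 = 0$. For the same reason, the centralizer of $G$ in $O(X)$ consists of a sign on each summand. The summands have even dimension, so this centralizer lies in $SO(X)$.

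We claim that $\sigma \in S(V)$ if and only if some $\sigma$-isometry of $X$ commutes with $G$ and fixes $e$. Such a $\sigma$-isometry fixes the unique lift of $G$ pointwise, so it gives $\sigma \in S(V)$ by Lemma \ref{lem:orientation} and Theorem \ref{thm:transfer}. Conversely, if $\sigma \in S(V)$, we have \eqref{eq:normalize}. There $\epsilon = 1$ because $G$ is perfect, and $\theta$ is inner. Composing $\varphi$ with an element of $G$ proves the claim.

A $\sigma$-isometry commuting with $G$ can exist only if $\sigma$ fixes the character of $X$, that is, only if $\sigma$ fixes $F_0 = \bQ(\sqrt 5)$. Assume that it does. Write $X = \bC \otimes_{F_0} X_0$, where $X_0$ is a representation over $F_0$ with an invariant $F_0$-valued form. Then $\varphi_0 = \sigma \otimes 1$ is a $\sigma$-isometry commuting with $G$. Any other one differs from $\varphi_0$ by an element of the centralizer of $G$, which has determinant 1. Thus $\sigma \in S(V)$ if and only if $\varphi_0(e) = e$.

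Let $x_1,\ldots,x_{208}$ be a basis of $X_0$, with Gram determinant $d$. Then $e = \pm d^{-1/2}\,x_1 \wedge \cdots \wedge x_{208}$, so $\varphi_0(e) = e$ if and only if $\sigma$ fixes $\sqrt d$. By Proposition \ref{prop:J1}, $d \equiv 77^2\delta \equiv \delta$ modulo squares in $F_0$. We conclude that $S(V)$ is the pointwise stabilizer of $F_0(\sqrt\delta) = \bQ(\sqrt\delta)$.

Let $\delta'$ be the conjugate of $\delta$ in $F_0$. Then $\delta\delta' = 209 = 11 \cdot 19$, which is not a square in $F_0$. It follows that $\delta$ is not a square in $F_0$, and that $F_0(\sqrt{\delta'}) \neq F_0(\sqrt\delta)$. So $\bQ(\sqrt\delta)$ is a quartic field that is not Galois over $\bQ$. It lies in no abelian extension, and the last assertion follows from Lemma \ref{lem:form}.
\end{proof}

\begin{rem}
The failure of $M(V)$ to be Galois uses only the value of $\delta$ and the rationality of the other two discriminants. Indeed, multiplying $\delta$ by a nonzero rational number changes its norm by a square.
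\end{rem}

\end{document}
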